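\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Orb}{\Omega^{orb}}
\newcommand{\OrbU}{\Omega^{U,orb}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\pf}{\noindent\underline{\bf Proof:} }
\newcommand{\rmk}{\noindent\underline{Remark:} }
\newcommand{\qn}{\noindent\underline{Question:} }

\title{Torsion in the cobordism ring of orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

The work of Thom, Milnor and Wall tells us exactly which closed manifolds are boundaries. The oriented cobordism ring has only torsion of order $2$, and the complex cobordism ring is torsion-free and zero in odd degrees (\cite{Mi,Wa}). Many spaces that one would like to study up to cobordism, moduli spaces for instance, are orbifolds. Allowing singularities in the cobordisms changes the theory considerably, as two examples show.

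\begin{itemize}
\item The oriented cobordism group in degree $5$ is generated by the quotient of $S^1\times\C P^2$ by $(t,z)\mapsto(-t,\bar z)$. This manifold bounds the orbifold obtained from $D^2\times \C P^2$ by the same formula. So the classical torsion invariants need not survive.
\item Pontryagin and Chern numbers do survive, but they become rational numbers with arbitrary denominators. They can no longer be reduced modulo a prime.
\end{itemize}

Let $\Orb_n$ be the cobordism group of closed oriented effective orbifolds of dimension $n$, and $\OrbU_n$ its stably complex analogue. This paper is concerned with two problems.

\begin{itemize}
\item Is every closed oriented, or stably complex, orbifold of odd dimension a boundary?
\item Do the rings $\Orb_*$ and $\OrbU_*$ have any torsion, and if so at which primes?
\end{itemize}

Both go back to K.~Druschel's work. She determined $\Orb_*\otimes\mathbf Q$, and found that every oriented orbifold of odd dimension has a nonzero multiple which bounds (\cite{D1}). She then proved that in dimension $3$ no multiple is needed (\cite{D2}). A.~\'Angel constructed a spectral sequence for the integral groups (\cite{An}). More recently J.~Pardon placed orbifold bordism in stable homotopy theory (\cite{Pa}), and M.~Abouzaid and S.~Bai showed that the complex cobordism of manifolds splits off (\cite{AB}). That summand is torsion-free and even, and we know of no earlier example of a nonzero torsion class in $\Orb_*$.

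We settle both problems.

\medskip
\noindent{\bf Theorem A} (\ref{main}). {\it Every finite abelian group embeds in $\Orb_n$ and in $\OrbU_n$ for all sufficiently large $n$. If the group is killed by a prime $p\geq 7$, it suffices that $n\geq 75p^2$.}

\medskip
In particular, in every large odd dimension there are stably complex orbifolds which bound no oriented orbifold. The dimension has to grow with $p$.

\medskip
\noindent{\bf Theorem B} (\ref{large}). {\it The group $\Orb_n$ has no $p$-torsion for $p>2n+3$.}

\medskip
If ineffective orbifolds are allowed, every finite abelian group already embeds in degrees $2$ and $3$ (\ref{ineff}).

The proof of Theorem A has two steps. Given a finite linear group $H$, the subgroups isomorphic to $H$ in the local groups of an orbifold $Z$ form a new orbifold $Z_H$, which carries a finite cover recording their monodromy. For a suitable $H$ the group of this cover is a prescribed finite group $G$. This reduces the problem to finding $G$-covers of surfaces and of $3$-manifolds which extend over no orbifold. We then construct such covers with $G$ nilpotent of class two. The obstruction is a cup product of classes of degree one. It vanishes around the singular set because the centralizers in $G$ are small.

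Several of the ingredients come from earlier work.

\begin{itemize}
\item For cyclic $H$, the orbifold $Z_H$ is a variant of T.~Kawasaki's sectors (\cite{Ka}), and such fixed loci underlie Druschel's rational invariants. For abelian $H$ it is the differentiable counterpart of B.~To\"en's stack of subgroups of multiplicative type, with its local system of characters (\cite[Ch.~2]{To}). Our cover is the monodromy of such a local system.
\item E.~Samperton found free actions on surfaces which extend over no $3$-manifold (\cite{Sam}). \'Angel, Samperton, Segovia and Uribe identified the obstruction with the Bogomolov multiplier (\cite{ASSU}). The case of surfaces in Theorem \ref{vanish} is their argument, adapted to orbifolds. For a fixed finite group, S.~Kriz has also disproved the evenness conjecture for homotopical equivariant cobordism (\cite{Kr}). These results do not by themselves apply to $\Orb_*$, where a cobordism may have arbitrary local groups and need not be a global quotient.
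\item Groups of class two with few commuting pairs are the classical source of unramified cohomology. They were used by Saltman and Bogomolov in degree $2$, and by Peyre in degree $3$ (\cite{Sal,Bo,Pe}). Our groups are of this kind.
\end{itemize}

The first chapter contains the reduction to covers. The second, which is independent of it, constructs the covers. The third proves the theorems. An appendix gives the combinatorial description of $G$ which controls the dimension.

\bigskip
\noindent\underline{\bf Notation and conventions:}

\medskip
Orbifolds are smooth and compact, and effective unless the contrary is stated. We write $|Z|$ for the underlying space of $Z$, and $\Gamma_z$ for the local group at $z$. After a choice of metric, $\Gamma_z$ acts orthogonally on the tangent space $T_z$, and a ball in $T_z$ is a chart. If $Z$ is oriented, then $\Gamma_z\subset SO(T_z)$ and the singular set has codimension at least $2$. Boundaries are collared.

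For a finite group $G$, a \emph{$G$-cover} is a principal $G$-bundle in the orbifold sense. If $Z$ is connected, it is given by a homomorphism $\rho:\pi_1^{orb}(Z)\to G$. Recall that $\pi_1(|Z|)$ is the quotient of $\pi_1^{orb}(Z)$ by the normal subgroup generated by the local groups.

\section{Chapter 1: The orbifold of subgroups}

In this chapter we pass from manifolds with a $G$-cover to orbifolds, and back. Both constructions depend on a finite linear group whose normalizer maps onto $G$. We first assume that such a group is given, and then produce it.

\subsection{Definition and first properties}

\begin{df}\label{model}
A \emph{model} for a finite group $G$ consists of the following data.
\begin{enumerate}
\item A Hermitian space $W$ of complex dimension $w\geq2$, and a finite subgroup $H\subset U(W)$. We require that $H$ contain the scalar $\omega=e^{2\pi i/3}$, and that every automorphism of $H$ fix $\omega$.
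\item A continuous homomorphism $\pi:N\to G$, trivial on $H$, where $N$ is the normalizer of $H$ in the real orthogonal group $O(W)$.
\item A homomorphism $G\to N$ which is a section of $\pi$.
\end{enumerate}
\end{df}

By the first condition $N$ commutes with $\omega$, so $N\subset U(W)$.

Fix a model, and let $Z$ be an oriented orbifold of dimension $c+2w$, possibly with boundary. A subgroup $H'\subset\Gamma_z$ is \emph{of type $H$} if some real isometry
$$\phi:W\longrightarrow (T_z^{H'})^\perp$$
carries $H$ onto $H'$. To each conjugacy class of such subgroups we attach the chart $T_z^{H'}$, with the action of the normalizer of $H'$ in $\Gamma_z$. The subgroups of type $H$ at a point near $z$ are the subgroups of type $H$ of $\Gamma_z$ which fix that point. These charts therefore glue.

\begin{df}
We denote by $Z_H$ the resulting orbifold.
\end{df}

It is compact of dimension $c$, possibly ineffective, and its boundary is $(\partial Z)_H$. The isometries $\phi$ form a principal $N$-bundle over it. Since $N\subset U(W)$, the normal bundle is complex, and so $Z_H$ is oriented. Through $\pi$, it also carries a $G$-cover. Both structures are compatible with passage to the boundary.

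Conversely, let $Y$ be an oriented manifold of dimension $d$ with a $G$-cover $\widehat Y\to Y$. The group $H\rtimes G$ acts on $W$, hence on the projective space $\mathbf P(W\oplus\C)$, and it acts on $\widehat Y$ through $G$. Put
$$X^H(Y)=\bigl[(\widehat Y\times \mathbf P(W\oplus\C))/(H\rtimes G)\bigr].$$
This is an effective oriented orbifold of dimension $d+2w$. It is stably complex if $Y$ is. The construction applies to cobordisms, and so defines a homomorphism
$$X^H:\Omega^U_d(BG)\longrightarrow\OrbU_{d+2w}.$$

\begin{prop}\label{reduce}
Let $H_1,\dots,H_r$ be the groups of $r$ models for $G$, all with the same $w$. Suppose that $|H_i|$ does not divide $|H_j|$ for $i\neq j$. Let $Y_1,\dots,Y_r$ be closed oriented $d$-manifolds with $G$-covers.

If $\coprod_j X^{H_j}(Y_j)$ bounds an oriented orbifold, then each $Y_i$ bounds an oriented orbifold over which its $G$-cover extends.
\end{prop}

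\pf Let $Z$ be the given nullcobordism, and put $H=H_i$. We first compute $(\partial Z)_H$.

The local groups of $X^{H_j}(Y_j)$ are subgroups of $H_j$. For $j\neq i$ they have no subgroup of order $|H|$. In $X^H(Y_i)$, a subgroup of type $H$ must be $H$ itself, and $\phi$ induces an automorphism of $H$. This automorphism fixes $\omega$, so the fixed locus of $\omega$ has real codimension $2w\geq4$ at the point in question. The fixed locus of $\omega$ in $\mathbf P(W\oplus\C)$ consists of the origin of $W$ and the hyperplane at infinity, and the latter has codimension $2$. Only the origin remains.

Thus $(\partial Z)_H$ is $Y_i$, with local group $H$ acting trivially. Its $G$-cover is $\widehat Y_i$, because $G\to N$ is a section of $\pi$. The group $H$ acts trivially on this cover, because $\pi(H)=1$.

Now keep only the components of $Z_H$ which meet the boundary. The kernels of the actions on the charts form a local system of finite groups. This local system acts trivially on the $G$-cover along the boundary, hence everywhere on these components. The cover therefore descends to the associated effective orbifold, whose boundary is $Y_i$. $\Box$

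\subsection{Existence of models}

\begin{df}
An \emph{incidence system} is a nonempty finite family of nonempty finite sets $I_a$, together with finitely many relations $E\subset I_a\times I_b$, where $a\neq b$. Its \emph{size} is $\sum_a|I_a|$. An automorphism is a family of permutations, one of each $I_a$, preserving every relation.
\end{df}

\begin{thm}\label{exist}
Let $G$ be the automorphism group of an incidence system of size $\sigma$. For every $w\geq\sigma+3$ there is an infinite sequence of models for $G$ of dimension $w$, such that none of the orders $|H|$ divides another.
\end{thm}

\pf Adding one-point sets to the system does not change $G$, so we may assume $w=\sigma+3$. Put
$$W=\C^3\oplus\bigoplus_a\C^{I_a}.$$
We define $H$ as a product of groups of three kinds. Write $\zeta_m=e^{2\pi i/m}$.

Let $s$ act on $\C^3$ by $\mathrm{diag}(\zeta_7,\zeta_7^2,\zeta_7^4)$, and trivially on the other summands. Let $t_0$ be the cyclic permutation of the coordinates of $\C^3$ with $t_0st_0^{-1}=s^2$, again extended by the identity. Put $t=\zeta_9t_0$. Then $B=\langle s,t\rangle$ is a semidirect product $\Z/7\rtimes\Z/9$, and $t^3=\omega$.

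\begin{lem}
Every automorphism of $B$ fixes $t^3$.
\end{lem}

\pf The subgroup $\langle s\rangle$ is characteristic, and the image $s^jt^m$ of $t$ must act on it by squaring. Hence $m\equiv1\pmod 3$, and
$(s^jt^m)^3=s^{j(1+2+4)}t^{3m}=t^3$. $\Box$

\medskip
Choose distinct primes $\ell_a$ and $\ell_E$, all greater than $7$, one for each set and one for each relation. Let $D_a=\mu_{\ell_a}^{I_a}$, acting diagonally on $\C^{I_a}$. For $E\subset I_a\times I_b$, let
$$D_E\subset\mu_{\ell_E}^{I_a}\times\mu_{\ell_E}^{I_b}$$
be the graph of the homomorphism given by the incidence matrix of $E$. It acts diagonally on $\C^{I_a}\oplus\C^{I_b}$. Each of these groups acts trivially on the remaining summands. They commute with one another and with $B$, and we put
$$H=B\times\prod_aD_a\times\prod_ED_E\subset U(W).$$
The factors have pairwise coprime orders, so each is characteristic. By the lemma, condition (1) of \ref{model} holds. In particular $N$ is complex linear.

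The nontrivial characters of $D_a$ in $W$ are the coordinates of $\C^{I_a}$, each occurring once. An element of $N$ normalizes $D_a$, and so permutes the coordinate lines of $\C^{I_a}$. It also normalizes $D_E$. This says that the permutations of $I_a$ and $I_b$ preserve the incidence matrix of $E$ modulo $\ell_E$. As the entries are $0$ and $1$, they preserve $E$.

We obtain a continuous homomorphism $\pi:N\to G$, trivial on $H$. The permutation action of $G$ on $\bigoplus\C^{I_a}$, extended by the identity on $\C^3$, normalizes $H$ and is a section of $\pi$. To obtain the infinite sequence, let one of the primes $\ell_a$ vary. $\Box$

\section{Chapter 2: Covers which do not bound}

We now construct covers of surfaces and of $3$-manifolds to which Proposition \ref{reduce} can be applied. The two dimensions are treated together. To deal with small primes and with prime powers, we define the group modulo a larger power of $p$ than the invariant.

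Throughout the chapter we fix $d\in\{2,3\}$, a prime $p$ and an integer $k\geq1$. We put
$$e=3k-2+2\,\mathrm{ord}_p(60),\qquad M=p^e.$$
Thus $M=p$ when $k=1$ and $p\geq7$.

\subsection{A group with small centralizers}\label{group}

Let $O=\Z_p[\theta]$ be the ring of integers of the unramified quadratic extension of $\mathbf Q_p$, with conjugation $a\mapsto\bar a$ and trace $\Tr$. Both $\theta$ and $\theta-\bar\theta$ are units. Let $\Lambda=O^d$, with coordinates $z_1,\dots,z_d$. Composition with the trace identifies $\mathrm{Hom}_O(\Lambda,O)$ with $\Lambda^*=\mathrm{Hom}_{\Z_p}(\Lambda,\Z_p)$.

Let $\mathcal L$ be the set of the $d^2$ linear forms
$$z_i,\qquad z_i+z_j,\qquad z_i+\theta z_j\qquad(i<j).$$
For $\lambda\in\mathcal L$, put $x_\lambda=\Tr(\lambda)$ and $y_\lambda=\Tr(\theta\lambda)$.

Let $\mathrm{Heis}(M)$ be the Heisenberg group of transformations
$$(a,b)\longmapsto(a+u,\ b+u'a+c)$$
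of $(\Z/M)^2$. The coordinates $(u,u')$ make it a central extension of $(\Z/M)^2$ by $\Z/M$. Up to sign, the class of the extension is $u\cup u'$ and the commutator is $u\wedge u'$.

\begin{df}\label{G}
The group $G$ consists of the families $(v,(h_\lambda)_{\lambda\in\mathcal L})$, where $v\in\Lambda/M\Lambda$ and $h_\lambda\in\mathrm{Heis}(M)$ lies above $(x_\lambda(v),y_\lambda(v))$.
\end{df}

Write $v(g)$ for the first component of $g$, and $q(g)$ for its image in $V=\Lambda/p^k\Lambda$. We call $g$ \emph{visible} if $q(g)\neq0$. In that case $v(g)$ lifts to $p^su$, with $s\leq k-1$ and $u\notin p\Lambda$. Since $e-s\geq k$, the image of $u$ in $V$ is well defined. It generates a direct summand
$$C(g)\subset V,\qquad C(g)\simeq\Z/p^k,$$
which depends only on the conjugacy class of $g$.

\begin{prop}\label{central}
Let $g,h\in G$. Suppose that $g$ is visible and that $g^{60}$ commutes with $h^{60}$. Then $q(h)\in C(g)$. If $h$ is also visible, then $C(h)=C(g)$.
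\end{prop}

\pf Let $v,v'\in\Lambda$ lift $v(g),v(h)$. The hypothesis says that $60^2(x_\lambda\wedge y_\lambda)(v,v')$ is divisible by $M$ for all $\lambda\in\mathcal L$. Hence $(x_\lambda\wedge y_\lambda)(v,v')$ is divisible by $p^{3k-2}$. A direct computation gives
$$(x_\lambda\wedge y_\lambda)(v,v')=(\bar\theta-\theta)\bigl(\lambda(v)\overline{\lambda(v')}-\lambda(v')\overline{\lambda(v)}\bigr).$$
Put $m_{ij}=v_i\bar v'_j-v'_i\bar v_j$. The three kinds of forms in $\mathcal L$ give successively
$$m_{ii}\equiv0,\qquad m_{ij}+m_{ji}\equiv0,\qquad \bar\theta m_{ij}+\theta m_{ji}\equiv0\pmod{p^{3k-2}}.$$
As $\theta-\bar\theta$ is a unit, all the $m_{ij}$ are divisible by $p^{3k-2}$.

Write $v=p^su$ with $s\leq k-1$, and choose $j$ such that $u_j$ is a unit. With $c=\bar v'_j/\bar u_j$ we obtain
$$v'\equiv cu\pmod{p^{2k-1}}.$$
The $j$-th coordinate of this congruence gives $\bar c\equiv c$, so we may take $c\in\Z_p$. This proves that $q(h)\in C(g)$.

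If $v'=p^{s'}u'$ with $s'\leq k-1$ and $u'\notin p\Lambda$, then $c$ has valuation $s'$. Dividing by $p^{s'}$ shows that $u'$ is a unit multiple of $u$ modulo $p^k$. $\Box$

\medskip
Through $q$, each $\xi\in V^*=\mathrm{Hom}(V,\Z/p^k)$ defines a class in $H^1(Y;\Z/p^k)$ on any manifold $Y$ with a $G$-cover. We denote this class by $\xi$ as well.

\begin{prop}\label{Y}
There are a closed oriented $d$-manifold $Y$ with a $G$-cover, and elements $\xi_1,\dots,\xi_d\in V^*$, such that
$$\langle\xi_1\cup\dots\cup\xi_d,[Y]\rangle=1.$$
\end{prop}

\pf Consider on $\Lambda^*=\mathrm{Hom}_O(\Lambda,O)$ the alternating $d$-linear form $\tau=\Tr\circ\det$. We claim that there is a closed connected oriented $d$-manifold $Y$ with $H_1(Y;\Z)=\Z^{2d}$, and an isomorphism
$$H^1(Y;\Z/M)\simeq\Lambda^*/M\Lambda^*$$
which takes the $d$-fold cup product to $\tau$.

For $d=2$ the form $\tau$ is unimodular of rank $4$, and we take a surface of genus $2$. For $d=3$ we lift $\tau$ modulo $M$ to an alternating form on $\Z^6$ and apply Sullivan's theorem (\cite{Su}): every alternating trilinear form on $\Z^m$ is the cup product form of a closed oriented $3$-manifold with $H_1=\Z^m$. One may take the $0$-surgery on a link with zero linking numbers and prescribed triple linking numbers.

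The isomorphism defines a homomorphism $\pi_1(Y)\to\Lambda/M\Lambda$. The forms $\lambda$ and $\theta\lambda$ are proportional over $O$, so every determinant containing both is zero. By Poincar\'e duality, $x_\lambda\cup y_\lambda=0$ in $H^2(Y;\Z/M)$. Each pair $(x_\lambda,y_\lambda)$ therefore lifts to a homomorphism $\pi_1(Y)\to\mathrm{Heis}(M)$, and these lifts together give a homomorphism $\pi_1(Y)\to G$.

Finally, $\tau$ takes the value $1$ because $\Tr:O\to\Z_p$ is surjective. $\Box$

\subsection{The vanishing theorem}

\begin{thm}\label{vanish}
Let $Z$ be an oriented orbifold of dimension $d+1$ with a $G$-cover, and suppose that $\partial Z$ is a manifold. Then for all $\xi_1,\dots,\xi_d\in V^*$,
$$2\,\langle\xi_1\cup\dots\cup\xi_d,[\partial Z]\rangle=0\quad\text{in }\Z/p^k.$$
\end{thm}

\pf We may assume that $Z$ is connected, with monodromy $\rho$. We begin with the local groups, which are all contained in $SO(4)$.

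\begin{lem}
In a finite subgroup of $SO(4)$, any two $60$-th powers commute.
\end{lem}

\pf The inverse image in $SU(2)\times SU(2)$ lies in a product of two finite subgroups of $SU(2)$. In a cyclic or binary dihedral group, squares commute. In the three binary polyhedral groups, $60$-th powers are central. $\Box$

\medskip
By this lemma and \ref{central}, there are two possibilities at a point $z$. Either $q\rho(\Gamma_z)=0$, or all the visible elements of $\rho(\Gamma_z)$ determine the same summand $C$, and $q\rho(\Gamma_z)\subset C$. Let $S_C\subset|Z|$ be the set of points of the second kind with summand $C$.

The local groups near $z$ are subgroups of $\Gamma_z$. Hence the $S_C$ are closed unions of strata. They are pairwise disjoint and do not meet the boundary. Let $U$ be the complement of their union.

Every $\xi\in V^*$ vanishes on the local groups over $U$, and so descends to a class in $H^1(U;\Z/p^k)$. Likewise, every $\eta$ in the annihilator $C^\perp\subset V^*$ descends to the open set $U\cup S_C$.

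\begin{lem}\label{local}
The product of any $d-1$ classes of $C^\perp$ is zero on $S_C$.
\end{lem}

\pf If $d=3$, let $F$ be the finite set of points of $S_C$ whose local group fixes no nonzero tangent vector. If $d=2$, let $F$ be empty. At a point $z\in S_C-F$ we have $\Gamma_z\subset SO(3)$.

The abelianization of a noncyclic finite subgroup of $SO(3)$ is killed by $6$. By the choice of $e$, an element $g$ with $6v(g)=0$ is not visible. So $\Gamma_z$ is a cyclic group of rotations, and $S_C-F$ is a union of components of the stratum of codimension $2$.

Take a tubular neighbourhood of one such component, and let $\gamma$ generate its local group. Parallel transport in the normal planes is orthogonal. Hence every element $h$ of the orbifold fundamental group of the neighbourhood satisfies $h\gamma h^{-1}=\gamma^{\pm1}$. In particular $\rho(h)^2$ commutes with $\rho(\gamma)$, which is visible. By \ref{central}, $q\rho(h)\in C$. It follows that every $\eta\in C^\perp$ vanishes on $S_C-F$.

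This proves the lemma for $d=2$. For $d=3$, the space $S_C$ is covered by two open sets: $S_C-F$, and a disjoint union of contractible neighbourhoods of the points of $F$. Given $\eta,\eta'\in C^\perp$, the class $\eta$ vanishes on the first and $\eta'$ on the second. Their product is therefore zero. $\Box$

\medskip
We return to the theorem. Triangulate $|Z|$ so that the $S_C$ are subcomplexes, and choose disjoint regular neighbourhoods $R_C$ away from the boundary. The singular set has codimension at least $2$, so $|Z|$ is an oriented pseudomanifold with boundary. Summing the oriented $(d+1)$-simplices outside the $R_C$, we see that $\partial Z$ is homologous in $U$ to a sum of cycles supported in the sets $R_C-S_C$.

It remains to show that $2\,\xi_1\cup\dots\cup\xi_d$ vanishes on each $R_C-S_C$. Since $C$ is a cyclic direct summand of $V$, we can write $\xi_i=a_ix+\eta_i$, with one fixed $x\in V^*$ and with $\eta_i\in C^\perp$. Expand the product. A term in which $x$ occurs at least twice is killed by $2$, by graded commutativity. Every other term contains a product of $d-1$ of the $\eta_i$. By \ref{local} this product is zero on $R_C$, which deformation retracts onto $S_C$. $\Box$

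\section{Chapter 3: The torsion theorems}

We first combine the two preceding chapters to produce torsion. We then show that, in a given dimension, only finitely many primes can occur.

\subsection{Existence of torsion}

\begin{thm}\label{main}
Let $A$ be a finite abelian group. There is an integer $n_0$, depending only on the exponent of $A$, such that $A$ embeds in $\Orb_n$ and in $\OrbU_n$ for every $n\geq n_0$. If $A$ is killed by a prime $p\geq7$, one can take $n_0=75p^2$.
\end{thm}

\pf It is enough to treat $A=(\Z/p^m)^r$, with $n_0$ independent of $r$. Put $k=m$ if $p$ is odd, and $k=m+1$ if $p=2$. Let $M$ be as in Chapter 2, and suppose that
$$n\geq 66M^2+54M+9.$$
Let $d\in\{2,3\}$ have the parity of $n$, write $n=d+2w$, and let $G$ be the group of \ref{G}.

By \ref{system}, $G$ is the automorphism group of an incidence system of size at most $33M^2+27M\leq w-3$. Theorem \ref{exist} thus provides models $H_1,\dots,H_r$ of dimension $w$ which satisfy the hypothesis of \ref{reduce}.

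Let $Y$ and $\xi_1,\dots,\xi_d$ be given by \ref{Y}. The manifold $Y$ is stably parallelizable, and we give it a stably complex structure. Let $Y_0$ be the same manifold with the trivial cover. The class $\beta=[Y]-[Y_0]$ lies in the reduced group $\widetilde\Omega^U_d(BG)$, which is finite. Hence the classes
$$\beta_i=X^{H_i}(\beta)\in\OrbU_n$$
have finite order.

Suppose that $\sum_i a_i\beta_i$ maps to zero in $\Orb_n$. By \ref{reduce}, each $a_i(Y-Y_0)$ bounds an oriented orbifold with a $G$-cover. The product $\xi_1\cup\dots\cup\xi_d$ takes the value $a_i$ on this boundary. Theorem \ref{vanish} gives $2a_i\equiv0\pmod{p^k}$, and so $p^m$ divides $a_i$.

The finite group generated by the $\beta_i$, and its image in $\Orb_n$, therefore both have $(\Z/p^m)^r$ as a quotient. A quotient of a finite abelian group is isomorphic to a subgroup of it, which proves the first assertion.

For $m=1$ and $p\geq7$ we have $M=p$, and $66p^2+54p+9\leq75p^2$. $\Box$

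\begin{cor}
In every odd dimension $n\geq3675$ there are infinitely many closed stably complex orbifolds, pairwise not cobordant, none of which bounds an oriented orbifold.
\end{cor}

\pf Take $p=7$ and $m=1$ in the preceding proof, with the infinite sequence of models given by \ref{exist}. $\Box$

\medskip
The large dimensions serve only to make the local groups act faithfully.

\begin{prop}\label{ineff}
If ineffective orbifolds are allowed, then the oriented and the stably complex cobordism groups in degrees $2$ and $3$ each contain every finite abelian group.
\end{prop}

\pf We keep the notation of the proof of \ref{main}. Let $\ell$ be a prime not dividing $|G|$. Bryant and Kov\'acs proved that every subgroup of $GL_j(\mathbf F_\ell)$, $j\geq2$, is the group induced by $\mathrm{Aut}(P)$ on the Frattini quotient of some finite $\ell$-group $P$ (\cite{BK}). We apply this to the regular representation of $G$.

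The kernel of the resulting surjection $\mathrm{Aut}(P)\to G$ is an $\ell$-group containing the inner automorphisms. By the Schur--Zassenhaus theorem the surjection splits. To a manifold $Y$ with a $G$-cover we can thus associate the $d$-dimensional orbifold $[\widehat Y/(P\rtimes G)]$, whose generic local group is $P$.

The generic local group is constant on each component of a cobordism. Where it is $P$, the local groups act on it by conjugation, and $\mathrm{Aut}(P)\to G$ yields a $G$-cover of the associated effective orbifold. For $[\widehat Y/(P\rtimes G)]$ this cover is $\widehat Y\to Y$.

Using $r$ different primes $\ell$, we obtain the conclusion of \ref{reduce}. The rest of the proof of \ref{main} is unchanged. $\Box$

\subsection{Absence of torsion at large primes}

\begin{thm}\label{large}
Let $p>2n+3$ be a prime. Then $\Orb_n\otimes\Z_{(p)}$ is torsion-free, and it is zero if $n$ is odd.
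\end{thm}

\pf We use the filtration by local groups, due to Conner and Floyd for group actions (\cite{CF}) and carried over to orbifolds in \cite{D2,An}.

A \emph{type} is an $O(c)$-conjugacy class of finite subgroups $H\subset SO(c)$, $c\geq0$, without nonzero fixed vector. The type of a point $z$ is that of $\Gamma_z$ acting on $(T_z^{\Gamma_z})^\perp$. Consider finite sets of types $\mathcal F$ which contain, along with $H$, all the types occurring in $\R^c/H$. Let $\Omega_n[\mathcal F]$ be the cobordism group of oriented orbifolds with types in $\mathcal F$. Then $\Orb_n$ is the filtered colimit of these groups.

Let $H\subset SO(c)$ have maximal order in $\mathcal F$. Let $N$ be its normalizer in $O(c)$, and put $Q=N/H$. The points of type $H$ form a closed submanifold, with a neighbourhood fibred in $\R^c/H$ with structure group $Q$. One obtains an exact sequence
$$E_{n+1}\longrightarrow\Omega_n[\mathcal F-\{H\}]\longrightarrow\Omega_n[\mathcal F]\longrightarrow E_n,$$
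where $E_j=\Omega_{j-c}(BQ;\det)$ is oriented bordism twisted by the determinant. By induction on $|\mathcal F|$, it suffices to show, for $c\leq n+1$, that $E_*\otimes\Z_{(p)}$ is torsion-free and zero in odd degrees.

If $c$ is odd, the central element $-1\in N$ has determinant $-1$. It identifies each class with its opposite, so $2E_*=0$. Suppose from now on that $c$ is even. The centralizer of $H$ in $O(c)$ is a product of orthogonal, unitary and symplectic groups. Its identity component is $N^0$, and its group of components is a $2$-group.

\begin{lem}
The order of $\pi_0(Q)$ is prime to $p$.
\end{lem}

\pf Every component of a compact Lie group contains an element of finite order. So an element of order $p$ in $\pi_0(Q)$ would lift to an element $t\in N$ of $p$-power order.

A theorem of Feit and Thompson (\cite{FT}) states that a finite group with a faithful complex representation of degree less than $(p-1)/2$ has an abelian normal Sylow $p$-subgroup. Since $c\leq n+1<(p-1)/2$, it applies to $\langle t\rangle H$. Let $P$ be that Sylow subgroup.

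The group $H$ acts on $P$ through $H/(H\cap P)$, whose order is prime to $p$. Hence $P=[P,H]\times P^H$. The first factor lies in $H$. The second centralizes $H$ and has odd order, so it lies in $N^0$. Thus $t\in HN^0$, a contradiction. $\Box$

\medskip
Let $T$ be a maximal torus of $Q^0$. The Weyl group of $Q^0$ is that of $N^0$, and its order is prime to $p$ because $p$ is odd and $p>c$. The transfers for $BQ^0\to BQ$ and $BT\to BQ^0$ make $H_*(BQ;\Z_{(p)}^{\det})$ a direct summand of $H_*(BT;\Z_{(p)})$. It is therefore free and concentrated in even degrees.

The same holds for the oriented cobordism ring of manifolds localized at $p$. The Atiyah--Hirzebruch spectral sequence thus degenerates, and $E_*\otimes\Z_{(p)}$ is free and even. $\Box$

\subsection{Conclusion}

Theorems \ref{main} and \ref{large} show that $\Orb_*$ has torsion of every order. For $p\geq7$, the first degree $n(p)$ containing $p$-torsion satisfies
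$$\frac{p-3}{2}\leq n(p)\leq75p^2.$$
We have not tried to minimize the dimensions, and we do not determine the first degree in which torsion appears.

\medskip
\qn Does $n(p)$ grow linearly in $p$? Does every closed oriented orbifold of dimension $5$ bound?

\section{Appendix}

We give here the incidence system used in the proof of \ref{main}. The notation is that of \ref{group}.

\begin{prop}\label{system}
The group $G$ of \ref{G} is the automorphism group of an incidence system of size at most $33M^2+27M$.
\end{prop}

\pf The $2d$ forms $x_{z_i},y_{z_i}$ are a basis of $\Lambda^*$. We list after them the forms $\Tr(\theta^2z_j)$, and then the remaining $x_\lambda$ and $y_\lambda$. This adds at most $15$ entries. None of them is divisible by $p$, and each is a combination $\kappa f_1+\kappa'f_2$ of two earlier entries. For instance $y_{z_i+\theta z_j}=y_{z_i}+\Tr(\theta^2z_j)$.

We build the system in three stages, identifying a map with its graph.

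\begin{itemize}
\item For each basis form $f$, take two copies $A_f,A'_f$ of $\Z/M$, related by the two maps $a\mapsto a$ and $a\mapsto a+1$. An automorphism acts on both by the same translation. At this stage the automorphism group is $\Lambda/M\Lambda$, with $v$ translating $A_f$ by $f(v)$.

\item For each further entry $f=\kappa f_1+\kappa'f_2$, take the set $A_{f_1}\times A_{f_2}$ with its two projections. Take also a set $A_f=\Z/M$, with the surjection $(a,b)\mapsto\kappa a+\kappa'b$ onto it. Every automorphism extends uniquely, and $v$ translates $A_f$ by $f(v)$.

\item For each $\lambda\in\mathcal L$, take a set of points $(a,b)\in(\Z/M)^2$ and a set of lines $(s,t)\in(\Z/M)^2$, with the relation $b=sa+t$. Map the points to $A_{x_\lambda}$ by $a$, and the lines to $A_{y_\lambda}$ by $s$.
\end{itemize}

We determine the extensions of $v$ to the last stage. Put $u=x_\lambda(v)$ and $u'=y_\lambda(v)$. An extension has the form
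$$(a,b)\mapsto(a+u,\varphi_a(b)),\qquad(s,t)\mapsto(s+u',\psi_s(t)),$$
subject to
$$\varphi_a(sa+t)=(s+u')(a+u)+\psi_s(t).$$
Setting $a=0$ gives $\psi_s(t)=\varphi_0(t)-(s+u')u$. Setting $s=0$ then gives $\varphi_a(t)=\varphi_0(t)+u'a$. Finally $a=1$ gives $\varphi_0(s+t)=s+\varphi_0(t)$. Hence $\varphi_a(b)=b+u'a+c$ for some $c$, and conversely every $c$ defines an extension.

The extensions are therefore exactly the elements of $\mathrm{Heis}(M)$ above $(u,u')$, and the automorphism group of the whole system is $G$. Its size is at most
$$12M+15(M^2+M)+9\cdot2M^2=33M^2+27M.\qquad\Box$$

\begin{thebibliography}{ASSU}

\bibitem[AB]{AB} M. Abouzaid, S. Bai, \emph{Bordism and resolution of singularities}, arXiv:2412.04451.

\bibitem[An]{An} A. \'Angel, \emph{A spectral sequence for orbifold cobordism}, Banach Center Publ. 85 (2009), 141--154.

\bibitem[ASSU]{ASSU} A. \'Angel, E. Samperton, C. Segovia, B. Uribe, \emph{Oriented and unitary equivariant bordism of surfaces}, Algebr. Geom. Topol. 24 (2024), 1623--1654.

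\bibitem[Bo]{Bo} F. Bogomolov, \emph{The Brauer group of quotient spaces by linear group actions}, Math. USSR-Izv. 30 (1988), 455--485.

\bibitem[BK]{BK} R. Bryant, L. Kov\'acs, \emph{Lie representations and groups of prime power order}, J. London Math. Soc. 17 (1978), 415--421.

\bibitem[CF]{CF} P. Conner, E. Floyd, \emph{Maps of odd period}, Ann. of Math. 84 (1966), 132--156.

\bibitem[D1]{D1} K. Druschel, \emph{Oriented orbifold cobordism}, Pacific J. Math. 164 (1994), 299--319.

\bibitem[D2]{D2} K. Druschel, \emph{The cobordism of oriented three dimensional orbifolds}, Pacific J. Math. 193 (2000), 45--55.

\bibitem[FT]{FT} W. Feit, J. Thompson, \emph{Groups which have a faithful representation of degree less than $(p-1)/2$}, Pacific J. Math. 11 (1961), 1257--1262.

\bibitem[Ka]{Ka} T. Kawasaki, \emph{The signature theorem for $V$-manifolds}, Topology 17 (1978), 75--83.

\bibitem[Kr]{Kr} S. Kriz, \emph{On completion and the evenness conjecture for homotopical equivariant cobordism}, preprint, 2021.

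\bibitem[Mi]{Mi} J. Milnor, \emph{On the cobordism ring $\Omega^*$ and a complex analogue}, Amer. J. Math. 82 (1960), 505--521.

\bibitem[Pa]{Pa} J. Pardon, \emph{Orbifold bordism and duality for finite orbispectra}, Geom. Topol. 27 (2023), 1747--1844.

\bibitem[Pe]{Pe} E. Peyre, \emph{Unramified cohomology of degree $3$ and Noether's problem}, Invent. Math. 171 (2008), 191--225.

\bibitem[Sal]{Sal} D. Saltman, \emph{Noether's problem over an algebraically closed field}, Invent. Math. 77 (1984), 71--84.

\bibitem[Sam]{Sam} E. Samperton, \emph{Free actions on surfaces that do not extend to arbitrary actions on $3$-manifolds}, C. R. Math. Acad. Sci. Paris 360 (2022), 161--167.

\bibitem[Su]{Su} D. Sullivan, \emph{On the intersection ring of compact three manifolds}, Topology 14 (1975), 275--277.

\bibitem[To]{To} B. To\"en, \emph{$K$-th\'eorie et cohomologie des champs alg\'ebriques}, th\`ese, Universit\'e Paul Sabatier, Toulouse, 1999.

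\bibitem[Wa]{Wa} C. T. C. Wall, \emph{Determination of the cobordism ring}, Ann. of Math. 72 (1960), 292--311.

\end{thebibliography}

\end{document}
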